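# Rogers' embedding of 2-plectic observables: a proof by locality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rogers proved that the Lie 2-algebra of observables of a 2-plectic manifold embeds in the Lie 2-algebra of the associated exact Courant algebroid. The work in his proof is the verification of a trilinear coherence identity. We show that this identity is forced, because its defect is a differential operator whose values are locally constant. The resulting proof takes about half a page and never uses the formula for the Courant Jacobiator. The same idea gives a short proof that the embedding exists for closed forms of higher degree.

## 1. Introduction

The embedding is Theorem 7.1 of Rogers [R1]. The proofs known to me are the following.

* **Direct computation.** Rogers proves three lemmas in Cartan calculus. He then expands the Courant Jacobiator and the two cyclic sums in the coherence identity, and compares the results. Fiorenza, Rogers and Schreiber [FRS, Prop. 5.2.3] record the theorem for arbitrary closed 3-forms.
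* **Explicit formulas in all degrees.** Ritter and Sämann [RS] stated the theorem for forms of any degree and outlined a recursive construction. Miti and Zambon [MZ] gave a complete proof. It uses coderivations, three identities for Bernoulli numbers and two computational appendices.
* **Homotopy fibres.** Fiorenza and Miti [FM] obtain the morphism from a homotopy commutative square. Their proof is conceptual, but it needs the homotopy theory of dg Lie algebras and the identification of both algebras as homotopy fibres.

One can also combine the hemistrict model of [BHR] with Roytenberg's skew-symmetrization functor [Ro]. This moves the trilinear verification into those two results.

**What is new.** The morphism below is Rogers' own. The new part is the proof of coherence in Section 3. We let one of the three arguments be an arbitrary section of the Courant algebroid, not necessarily Hamiltonian. The defect of the coherence identity is then still locally constant, and cutting off that argument shows that it is zero. The proof uses only Cartan's formulas, the fact that the target is a Lie 2-algebra, and a bump function. It uses no lemma of [R1] and no homotopy theory.

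Section 5 is not needed for Rogers' theorem. It applies the same idea in all degrees and proves the existence part of the Miti–Zambon theorem without knowing the higher Courant brackets. It does not recover their closed formulas.

## 2. The statement

Let $\omega$ be a closed 3-form on a manifold $M$ of positive dimension. The splitting of the associated exact Courant algebroid $C$ identifies its space of sections with
$$E=\mathfrak X(M)\oplus\Omega^1(M).$$
We write $x=u+\alpha$, $y=v+\beta$, $z=w+\gamma$ for elements of $E$, and $f$ for a function. The symbol $\sum_{\rm cyc}$ denotes the sum over cyclic permutations of $x,y,z$.

**The target.** The Courant Lie 2-algebra $L_\infty(C)$ of Roytenberg and Weinstein [RW] is the complex $d\colon C^\infty(M)\to E$ with brackets
$$[x,y]_C=[u,v]+\mathcal L_u\beta-\mathcal L_v\alpha-\tfrac12 d(\iota_u\beta-\iota_v\alpha)-\iota_v\iota_u\omega \tag{1}$$
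and $[x,f]_C=\tfrac12u(f)$. Its Jacobiator is
$$J_C(x,y,z)=-\tfrac16\sum_{\rm cyc}\langle x,[y,z]_C\rangle,\qquad \langle x,y\rangle=\iota_u\beta+\iota_v\alpha .$$
We will use only that $J_C$ is a differential operator in each argument, together with two of the Lie 2-algebra axioms:
$$[x,df]_C=d[x,f]_C,\qquad \sum_{\rm cyc}[x,[y,z]_C]_C=dJ_C(x,y,z). \tag{2}$$
The first is immediate from (1). The second is the first axiom in the definition of a Courant algebroid.

**The source.** Let
$$H=\{u+\alpha\in E:\ d\alpha+\iota_u\omega=0\}.$$
If $\omega$ is 2-plectic, that is, nondegenerate, then $\alpha$ determines $u$, and $H$ is the space of Hamiltonian 1-forms. The Lie 2-algebra of observables $L_\infty(M,\omega)$ [BHR] is the complex $d\colon C^\infty(M)\to H$ with
$$\{x,y\}=[u,v]+\iota_v\iota_u\omega,\qquad \{x,f\}=0,\qquad J(x,y,z)=\iota_u\iota_v\iota_w\omega .$$

**Morphisms.** The source is a subcomplex of the target. By the definition of a Lie 2-algebra morphism ([BC]; we use the signs of [R1]), the inclusion and a skew bilinear map $\Phi\colon H\times H\to C^\infty(M)$ form a morphism when, for all $x,y,z\in H$ and all $f$,
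$$\{x,y\}-[x,y]_C=d\Phi(x,y), \tag{M1}$$
$$-[x,f]_C=\Phi(x,df), \tag{M2}$$
$$J(x,y,z)=J_C(x,y,z)+\sum_{\rm cyc}\Big(\Phi(x,\{y,z\})+[x,\Phi(y,z)]_C\Big). \tag{M3}$$

Finally, a section $x$ *preserves the splitting* if $[\![x,v]\!]=[u,v]$ for every vector field $v$. Here
$$[\![x,y]\!]=[u,v]+\mathcal L_u\beta-\iota_v(d\alpha+\iota_u\omega)$$
is the twisted Dorfman bracket.

**Theorem 1 (Rogers).** *The inclusion of complexes, together with*
$$\Phi(x,y)=\tfrac12(\iota_v\alpha-\iota_u\beta),$$
*is an embedding of Lie 2-algebras $L_\infty(M,\omega)\to L_\infty(C)$. It is an isomorphism onto the sub-Lie 2-algebra $L_\infty(C)^s$ formed by the functions and the sections that preserve the splitting.*

## 3. The proof

For a closed form $\eta$, Cartan's formulas $\iota_{[u,v]}=[\mathcal L_u,\iota_v]$ and $\mathcal L_u=d\iota_u+\iota_ud$ give
$$\big(\iota_u d\,\iota_v-\iota_v d\,\iota_u-\iota_{[u,v]}\big)\eta=d\,\iota_v\iota_u\eta. \tag{3}$$
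Taking $\eta=\omega$ shows that $H$ is closed under $\{\cdot,\cdot\}$.

**Step 1: extend the bracket.** The formula for $\Phi$ makes sense on all of $E$. For $x,y\in E$ put
$$\{x,y\}:=[x,y]_C+d\Phi(x,y)=[u,v]+\iota_ud\beta-\iota_v(d\alpha+\iota_u\omega). \tag{4}$$
The last term vanishes when $x\in H$. If also $y\in H$, then $\iota_ud\beta=\iota_v\iota_u\omega$. So (4) extends the bracket of observables, which proves (M1). Both sides of (M2) equal $-\tfrac12u(f)$.

**Step 2: the defect is locally constant.** For $x,y,z\in E$, let $K(x,y,z)$ be the right-hand side of (M3). By the definition in (4),
$$\{x,\{y,z\}\}=[x,[y,z]_C]_C+[x,d\Phi(y,z)]_C+d\Phi(x,\{y,z\}).$$
Summing cyclically and using (2) gives
$$dK(x,y,z)=\{x,\{y,z\}\}-\{y,\{x,z\}\}-\{\{x,y\},z\}.$$

Now fix $x,y\in H$ and leave $z\in E$ arbitrary. Every bracket on the right has its first argument in $H$, so the last term of (4) never appears. The vector field parts cancel by the Jacobi identity, and the 1-form part is the left side of (3) with $\eta=d\gamma$. Therefore
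$$P(z):=K(x,y,z)-\iota_v\iota_ud\gamma$$
is a locally constant function for every $z\in E$.

**Step 3: cut off.** Let $p\in M$. Choose a point $q\ne p$ in the same component, and a function $\chi$ equal to $1$ near $p$ and to $0$ near $q$. Since $P$ is a linear differential operator and $P(\chi z)$ is locally constant,
$$P(z)(p)=P(\chi z)(p)=P(\chi z)(q)=0.$$
Thus $P=0$. For $z\in H$ we have $d\gamma=-\iota_w\omega$, so $K(x,y,z)=\iota_u\iota_v\iota_w\omega=J(x,y,z)$. This is (M3).

**The image.** The formula for the Dorfman bracket shows that $x$ preserves the splitting exactly when $x\in H$. Since $H$ contains the exact 1-forms, (M1) shows that $H$ is closed under $[\cdot,\cdot]_C$. So $L_\infty(C)^s$ is a sub-Lie 2-algebra with the same underlying complex as $L_\infty(M,\omega)$. Our morphism is an isomorphism onto it, with inverse $(\mathrm{id},-\Phi)$. ∎

## 4. Two remarks

**An independent check.** The axioms (2) are presupposed by the statement of Theorem 1, and they involve neither $H$ nor $\Phi$. As a check on the signs, here is an evaluation of $K$ on $H$ that does not use them.

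By (M1) and (M2), $K=J_C+\sum_{\rm cyc}\Phi(x,[y,z]_C)$. The 1-form part of $[y,z]_C$ is
$$\lambda=\iota_w\iota_v\omega+\tfrac12d\big(\gamma(v)-\beta(w)\big).$$
Inserting the formulas for $J_C$ and $\Phi$ gives
$$K=\sum_{\rm cyc}\Big(\tfrac13\alpha([v,w])-\tfrac23\lambda(u)\Big)=-2\omega(u,v,w)-\tfrac13\sum_{\rm cyc}d\alpha(v,w)=-\omega(u,v,w)=J.$$

**The central extension.** For completeness we recall how Rogers' second result follows; this argument is his. Let $\mathfrak X_{\rm Ham}$ be the image of $H$ in $\mathfrak X(M)$, and fix $p\in M$. The maps $f\mapsto f(p)$ and $u+\alpha\mapsto u$ form a surjective chain map from $L_\infty(M,\omega)$ to $\mathbb R\xrightarrow{0}\mathfrak X_{\rm Ham}$.

The bracket and the Jacobiator depend only on the vector fields, so they descend. The quotient is a central extension of $\mathfrak X_{\rm Ham}$ by $b\mathfrak u(1)=(\mathbb R\to0)$, with cocycle $\iota_u\iota_v\iota_w\omega|_p$. The kernel is the complex $\{f:f(p)=0\}\to\Omega^1_{\rm cl}(M)$, which is acyclic when $M$ is connected and simply connected. In that case Theorem 1 shows that $L_\infty(C)^s$ is quasi-isomorphic to this extension.

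## 5. The same idea in all degrees

Let $n\ge2$, and let $\omega$ be a closed $(n+1)$-form. Assume $\dim M\ge n-1$, which is automatic if $\omega\neq0$. Let $V$ be the complex
$$\Omega^0(M)\xrightarrow{d}\cdots\xrightarrow{d}\Omega^{n-2}(M)\xrightarrow{d}\mathfrak X(M)\oplus\Omega^{n-1}(M)$$
in degrees $n-1,\dots,1,0$. The definitions of $H$ and $\Phi$, and the formulas (1) and (4), make sense unchanged on $V_0$.

The **source** $L_\infty(M,\omega)$ is the subcomplex of $V$ with $H$ in degree $0$. It is an $L_\infty$-algebra for every manifold with a closed $(n+1)$-form ([R2]; [FRS, Prop. 3.1.2]). Its unary bracket is $d$. For $k\ge2$, the $k$-ary bracket vanishes unless all arguments have degree $0$. On elements $x_i=u_i+\alpha_i$ of $H$ it is
$$\epsilon_k\,\iota_{u_k}\cdots\iota_{u_1}\omega,\qquad \epsilon_k=-(-1)^{k(k+1)/2},$$
with $[u_1,u_2]$ added when $k=2$.

Call an $L_\infty$-structure on $V$ *local* if its unary bracket is $d$ and all its brackets are multidifferential operators of finite order. The **target** is Zambon's higher Courant algebra [Z, Props. 8.1 and 8.4]. It is a local structure on $V$ whose binary bracket on $V_0$ is (1). We need nothing else about it.

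**Theorem 2.** *Let $l'$ be any local $L_\infty$-structure on $V$ whose binary bracket on $V_0$ is (1). Then there is an $L_\infty$-morphism $L_\infty(M,\omega)\to(V,l')$ whose linear part is the inclusion.*

The first lemma replaces Step 1. Its proof uses the classical momentum observables on a multicotangent bundle (cf. [K]).

**Lemma 3.** *There is a local $L_\infty$-structure $l$ on $V$ that contains $L_\infty(M,\omega)$ as a subalgebra and whose binary bracket on $V_0$ is (4).*

*Proof.* Let $\pi\colon N=\Lambda^nT^*M\to M$ be the projection, $o$ the zero section, and $\theta$ the tautological $n$-form. Put $\widehat\omega=\pi^*\omega+d\theta$.

A vector field $u$ on $M$ has a natural lift $\tilde u$ to $N$, which is tangent to the zero section. An $n$-form $B$ on $M$ gives a fibrewise constant vertical vector field $B^\uparrow$. We have
$$\mathcal L_{\tilde u}\theta=0,\qquad \iota_{B^\uparrow}\widehat\omega=\pi^*B,\qquad o^*\widehat\omega=\omega .$$
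The fields $X=\tilde u-B^\uparrow$ form a Lie algebra, because lifting preserves brackets, $[\tilde u,B^\uparrow]=(\mathcal L_uB)^\uparrow$, and the fields $B^\uparrow$ commute. Hence the Hamiltonian pairs $X+a$ with $X$ of this form, together with all elements of positive degree, form a subalgebra $A\subset L_\infty(N,\widehat\omega)$.

Define a chain map $r\colon A\to V$ by $r(X+a)=u+o^*a$ in degree $0$ and by $o^*$ in positive degrees. If $r(X+a)=x=u+\alpha$, then pulling back $da+\iota_X\widehat\omega=0$ along $o$ gives
$$B=B_x:=d\alpha+\iota_u\omega .$$
So $x$ determines $X$. Also $r$ is onto: a preimage of $x$ is given by $X=\tilde u-B_x^\uparrow$ and $a=\pi^*\alpha+\iota_{\tilde u}\theta$.

The brackets of $A$ of arity at least $2$ depend only on the fields $X$. They therefore descend along $r$ to an $L_\infty$-structure $l$ on $V$. On $V_0$ it is given by
$$l_k(x_1,\dots,x_k)=\epsilon_k\,o^*\iota_{X_k}\cdots\iota_{X_1}\widehat\omega,$$
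with $[u_1,u_2]$ added when $k=2$. The displayed expression is pointwise in the $u_i$ and $B_{x_i}$, so $l$ is local. On $H$ all the $B_{x_i}$ vanish, and we recover the brackets of $L_\infty(M,\omega)$. Finally,
$$l_2(x,y)=[u,v]+\iota_v\iota_u\omega+\iota_uB_y-\iota_vB_x,$$
which is (4). ∎

The second lemma replaces Step 3. It is a form of the well-known algebraic Poincaré lemma.

**Lemma 4.** *Let $P$ be a multidifferential operator of finite order, with $k\geq1$ arguments in sections of vector bundles and with values in $\Omega^j(M)$, where $j<\dim M$. If $d\circ P=0$, then $P=d\circ R$ for a multidifferential operator $R$ of finite order. For $j=0$ this means $P=0$.*

*Proof.* Suppose $P$ has total order at most $m$. Its symbol $\sigma$ is a homogeneous polynomial of degree $m$ in covectors $\xi_1,\dots,\xi_k$. The symbol of $d\circ P$ in order $m+1$ is $\xi\wedge\sigma$, where $\xi=\xi_1+\dots+\xi_k$. Hence $\xi\wedge\sigma=0$.

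The components of $\xi$ are $\dim M$ independent linear forms, so the Koszul complex with differential $\xi\wedge$ is exact in form degrees below $\dim M$. Thus $\sigma=\xi\wedge\tau$ with $\tau$ homogeneous of degree $m-1$. In particular, $\sigma=0$ if $m=0$ or $j=0$.

Since $\xi\wedge$ is a bundle map of constant rank, $\tau$ can be chosen smooth. A partition of unity gives an operator $R_1$ with symbol $\tau$. Then $P-d\circ R_1$ satisfies the same hypothesis and has order less than $m$. Induction on $m$ finishes the proof. ∎

*Proof of Theorem 2.* By Lemma 3, it suffices to find an $L_\infty$-isomorphism $(V,l)\to(V,l')$ whose linear part is the identity. We use the standard obstruction argument on a resolution, in the spirit of [BFLS].

Suppose $l_i=l_i'$ for all $i<k$; this holds for $k=2$. Put $c=l_k-l_k'$, a map of degree $k-2$. Let
$$\partial g=d\circ g-(-1)^{|g|}g\circ d$$
be the differential on $\operatorname{Hom}(V^{\otimes k},V)$. The $k$-th Jacobi identity expresses $\partial l_k$ in terms of $l_2,\dots,l_{k-1}$, and likewise for $l'$. Hence $\partial c=0$.

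We seek a multidifferential operator $h$ of degree $k-1$ with $\partial h=c$, that is,
$$d\circ h=c-(-1)^k\,h\circ d. \tag{5}$$
We construct $h$ by induction on the total degree $t$ of the arguments. If $k=2$ and $t=0$, then $h=\Phi$ solves (5), by (4).

In every other case, the right side $P$ of (5) is already defined. It takes values in $V_{t+k-2}$, which is either zero or a space of forms of degree at most $n-2$. By $\partial c=0$ and by (5) in degree $t-1$,
$$d\circ P=(-1)^k(c-d\circ h)\circ d=h\circ d\circ d=0 .$$
Lemma 4, applied to each summand $V_{i_1}\otimes\dots\otimes V_{i_k}$, now supplies $h$ in degree $t$. Since $\partial$ commutes with permutations and $c$ is graded skew-symmetric, averaging makes $h$ graded skew-symmetric too.

Transport $l$ along the coalgebra automorphism whose only nonzero components are the identity in arity $1$ and $\pm h$ in arity $k$. This leaves the brackets of arity less than $k$ unchanged. For one choice of sign it replaces $l_k$ by $l_k-\partial h=l_k'$. The new brackets are finite sums of composites of $h$ and the old brackets, so the new structure is again local.

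Do this for $k=2,\dots,n+1$. Brackets of larger arity vanish for degree reasons, so the final structure is $l'$. ∎

## References

[BC] J. Baez and A. Crans, Higher-dimensional algebra VI: Lie 2-algebras, *Theory Appl. Categ.* 12 (2004); arXiv:math/0307263.

[BFLS] G. Barnich, R. Fulp, T. Lada and J. Stasheff, The sh Lie structure of Poisson brackets in field theory, *Comm. Math. Phys.* 191 (1998), 585–601.

[BHR] J. Baez, A. Hoffnung and C. Rogers, Categorified symplectic geometry and the classical string, *Comm. Math. Phys.* 293 (2010); arXiv:0808.0246.

[FM] D. Fiorenza and A. M. Miti, $L_\infty$-morphisms between twisted Courant $r$-Lie algebras and untwisted Courant $(r+1)$-Lie algebroids, arXiv:2602.14702 (2026).

[FRS] D. Fiorenza, C. Rogers and U. Schreiber, $L_\infty$-algebras of local observables from higher prequantum bundles, *Homology Homotopy Appl.* 16 (2014); arXiv:1304.6292.

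[K] J. Kijowski, A finite-dimensional canonical formalism in the classical field theory, *Comm. Math. Phys.* 30 (1973), 99–128.

[MZ] A. M. Miti and M. Zambon, Observables on multisymplectic manifolds and higher Courant algebroids, *Commun. Contemp. Math.* 27 (2025), 2550006; arXiv:2209.05836.

[R1] C. Rogers, 2-plectic geometry, Courant algebroids, and categorified prequantization, *J. Symplectic Geom.* 11 (2013); arXiv:1009.2975.

[R2] C. Rogers, $L_\infty$-algebras from multisymplectic geometry, *Lett. Math. Phys.* 100 (2012), 29–50.

[Ro] D. Roytenberg, On weak Lie 2-algebras, *AIP Conf. Proc.* 956 (2007), 180–198; arXiv:0712.3461.

[RS] P. Ritter and C. Sämann, Automorphisms of strong homotopy Lie algebras of local observables, arXiv:1507.00972 (2015).

[RW] D. Roytenberg and A. Weinstein, Courant algebroids and strongly homotopy Lie algebras, *Lett. Math. Phys.* 46 (1998), 81–93.

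[Z] M. Zambon, $L_\infty$-algebras and higher analogues of Dirac structures and Courant algebroids, *J. Symplectic Geom.* 10 (2012), 563–599.
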